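\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\sr}[1]{\left(#1\right)}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pmin}{\pi_{\min}}
\newcommand{\pmax}{\pi_{\max}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Harmonic Measure and the Spectral Gap via Level Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the upper bound of Benjamini and Yadin on harmonic
measure for a finite reversible Markov chain started from stationarity.
The proof applies the Poincar\'e inequality to a truncated hitting
probability and then sums a harmonic series.
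It uses no estimate on mixing times or hitting times, and it removes the
uniform transience factor from the bound.
\end{abstract}

\maketitle

\section{Introduction}

Run a stationary random walk on a finite graph until it enters a set $S$.
The law of the point of entry is the {\em harmonic measure} $h_S$.
The main theorem of Benjamini and Yadin \cite[Theorem 7]{BY} says that a
spectral gap $1-\lambda$ prevents $h_S$ from having large atoms.
On a regular graph with $N$ vertices it gives
$$ h_S(x) \leq \frac{C}{(1-\lambda)^2} \cdot
\max \set{ \frac{1}{|S|} , \frac{\log N}{N} } . $$

In this note we derive their theorem, for all reversible chains, from one
inequality, Lemma \ref{lem: level}.
For a regular graph the lemma says the following.
For each starting vertex consider the probability of entering $S$ at $x$.
Then the $k$-th largest of these $N$ probabilities is at most
$$ \frac{1}{1-\lambda} \cdot \sr{ \frac{1}{|S|-1} + \frac1k } . $$
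Their average is $h_S(x)$, so the theorem follows, with the logarithm coming
from $\sum_{k \leq N} 1/k$.
Only one power of the gap appears.
See Theorem \ref{thm: main} for the general statement.

\subsection{The original proof}

The proof in \cite{BY} is the only earlier one that we know of.
It uses path reversal and a decomposition into excursions to bound $h_S(x)$
by an expected return time, at the cost of dividing by a minimal escape
probability $u(P)$.
The return time is then controlled by a pointwise mixing estimate and an
exponential tail bound for hitting times, and $u(P)$ is controlled by these
two together with the commute time identity.
One can avoid the division by $u(P)$ with the classical time-reversal formula
$h_S(x) = \pi(x) \EE_x[T_S^+]$, but the return time must still be estimated.

None of these steps is needed below.
The lower bound on $u(P)$, which is part of the statement in \cite{BY}, is a
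special case of Lemma \ref{lem: level}.
The same argument also yields the theorem of \cite{BY} on the support of
harmonic measure; see Section \ref{scn: support}.

\subsection{Level sets}

The tools we use are classical.
Truncating a function in order to compare its energy with the capacities of
its level sets is the method of Maz'ya \cite{Mazya}.
The closest use of it that we know is by Schlichting and Slowik
\cite[Lemma 3.3]{SS}, who bound $\ell^p$ norms of hitting probabilities for
metastable chains.
That a spectral gap bounds the capacity between two sets from below is
standard, see {\em e.g.}\ \cite[Section 7]{Gau}.
Sorting the vertices by voltage was used by Benjamini and Kozma \cite{BK} to
bound effective resistance, and level sets of the voltage on expanders are
used in \cite{FKPS} to study electrical routing.
Our contribution is the observation that these tools prove the theorem of
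\cite{BY} in a few lines.

\section{Preliminaries and notation}

\subsection{Notation}

The setting is that of \cite{BY}.
Let $(X_t)_t$ be an irreducible aperiodic Markov chain on a set $G$ of
$N \geq 2$ states, whose transition matrix $P$ is reversible with respect to
a probability measure $\pi$.
The smallest and largest values of $\pi$ are $\pmin$ and $\pmax$.
The eigenvalues of $P$ are
$1 = \lambda_1 > \lambda_2 \geq \cdots \geq \lambda_N > -1$, and
$\lambda = \max_{j>1} |\lambda_j|$.
We write $\vee$ for maximum and $\wedge$ for minimum.

Let $\PP_y$ be the law of the chain started at $y$.
Let $T_S$ be the first time $t \geq 0$, and $T_S^+$ the first time
$t \geq 1$, at which $X_t \in S$.
For $x \in S \subset G$ put
$$ h_{y,S}(x) = \PP_y [ X_{T_S} = x ] , \qquad
h_S(x) = \sum_y \pi(y) h_{y,S}(x) . $$
Finally, put $u(P) = \min_{x \neq z} \PP_x [ T_z < T_x^+ ]$.

\subsection{Basic facts about energy}

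For real functions $f,g$ on $G$ let
\begin{equation} \label{eqn: energy}
\begin{split}
\cE(g,f) & := \sum_y \pi(y) g(y) \big( f(y) - Pf(y) \big) \\
& = \frac12 \sum_{y,z} \pi(y) P(y,z)
\big( g(y) - g(z) \big) \big( f(y) - f(z) \big) .
\end{split}
\end{equation}
The two sums agree because $\pi(y) P(y,z)$ is symmetric in $y$ and $z$.
Writing $\Var$ for variance under $\pi$, we have the Poincar\'e inequality
\begin{equation} \label{eqn: Poincare}
(1-\lambda) \Var(g) \leq \cE(g,g) .
\end{equation}
Indeed, if $c_j$ are the coefficients of $g$ in an orthonormal eigenbasis of
$P$ in $\ell^2(\pi)$, then $\Var(g) = \sum_{j>1} c_j^2$ and
$\cE(g,g) = \sum_{j>1} (1-\lambda_j) c_j^2$.

\section{Harmonic measure from stationarity}

\begin{lem} \label{lem: level}
Let $x \in S \subset G$, and suppose that $B = S \setminus \set{x}$ is not
empty.
Put $f(y) = h_{y,S}(x)$ and $L_y = \set{ z \, : \, f(z) \geq f(y) }$, and let
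$p = \PP_x [ T_B < T_x^+ ]$.
Then for every $y \in G$,
$$ f(y) \leq \frac{p \, \pi(x)}{1-\lambda} \cdot
\sr{ \frac{1}{\pi(B)} + \frac{1}{\pi(L_y)} } . $$
\end{lem}

\begin{proof}
We may assume that $a := f(y)$ is positive.
Let $g = f \wedge a$.
Each increment of $g$ lies between $0$ and the corresponding increment of
$f$, so $\cE(g,g) \leq \cE(g,f)$ by the second line of \eqref{eqn: energy}.
Conditioning on the first step shows that $f - Pf$ vanishes outside $S$ and
equals $p$ at $x$.
As $g$ vanishes on $B$, only $x$ contributes to the first line of
\eqref{eqn: energy}.
Hence, by \eqref{eqn: Poincare},
\begin{equation} \label{eqn: upper}
(1-\lambda) \Var(g) \leq \cE(g,g) \leq \cE(g,f) = a \, p \, \pi(x) .
\end{equation}
On the other hand, $g = 0$ on $B$ and $g = a$ on $L_y$.
So if $m$ is the mean of $g$, then
\begin{equation} \label{eqn: lower}
\Var(g) \geq \pi(B) m^2 + \pi(L_y) (a-m)^2
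\geq \frac{a^2}{ \pi(B)^{-1} + \pi(L_y)^{-1} } ,
\end{equation}
by Cauchy--Schwarz applied to $a = m + (a-m)$.
Combine \eqref{eqn: upper} with \eqref{eqn: lower} and divide by $a$.
\end{proof}

\begin{thm} \label{thm: main}
For all $x \in S \subset G$,
\begin{equation} \label{eqn: main}
h_S(x) \leq \frac{\pi(x)}{1-\lambda} \cdot
\sr{ \frac{2}{\pi(S)} + \log \frac{e}{\pi(x)} } .
\end{equation}
Moreover, with
$M = \pi(x) \cdot \sr{ \log (2e/\pmin) \vee \pi(S)^{-1} }$,
\begin{equation} \label{eqn: BY}
h_S(x) \leq \frac{4}{u(P) (1-\lambda)} \cdot M
\leq \frac{8 \pmax}{(1-\lambda)^2 \pmin} \cdot M .
\end{equation}
For simple random walk on a regular graph, where $\pmax = \pmin$, the
inequalities \eqref{eqn: BY} also hold with
$M = \frac{1}{|S|} \vee \frac{\log N}{N}$.
\end{thm}

The last two assertions are \cite[Theorem 7]{BY}, with $C=4$ and $C'=8$.

\begin{proof}
If $\pi(x) \geq \pi(S)/2$ then the right-hand side of \eqref{eqn: main} is at
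least $1$.
So assume, in the notation of Lemma \ref{lem: level}, that
$\pi(B) > \pi(S)/2$.
List the states as $x = y_1, y_2, \ldots, y_N$ in non-increasing order of
$f$, and let $s_k = \pi(y_1) + \cdots + \pi(y_k)$.
Then $\pi(L_{y_k}) \geq s_k$, so
\begin{equation} \label{eqn: harmonic sum}
\sum_y \frac{\pi(y)}{\pi(L_y)}
\leq 1 + \sum_{k=2}^N \frac{s_k - s_{k-1}}{s_k}
\leq 1 + \int_{\pi(x)}^1 \frac{ds}{s} = \log \frac{e}{\pi(x)} .
\end{equation}
Since $p \leq 1$, averaging Lemma \ref{lem: level} over $y$ with weights
$\pi(y)$ gives \eqref{eqn: main}.

For either choice of $M$, the right-hand side of \eqref{eqn: main} is at most
$4M/(1-\lambda)$; in the regular case use $1/N \leq 1/|S|$.
As $u(P) \leq 1$, this is the first inequality in \eqref{eqn: BY}.
For the second, take any two distinct states $x,z$ and apply
Lemma \ref{lem: level} with $S = \set{x,z}$ and $y = x$.
This gives
$$ 1 \leq \frac{ \PP_x [ T_z < T_x^+ ] }{1-\lambda} \cdot
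\frac{2 \pmax}{\pmin} , $$
so that $u(P) \geq (1-\lambda) \pmin / (2\pmax)$.
\end{proof}

\begin{rem}
The logarithm in \eqref{eqn: main} is needed even for expanders of bounded
degree, by \cite[Example 8]{BY}.
\end{rem}

\begin{rem}
All we used about $\lambda$ is \eqref{eqn: Poincare} and
$0 \leq \lambda < 1$.
Thus $\lambda$ may be replaced by $\lambda_2 \vee 0$, and then periodic
chains are covered as well.
\end{rem}

\section{Support of harmonic measure} \label{scn: support}

Benjamini and Yadin show by a separate argument that a small fraction of $S$
carries little harmonic measure \cite[Theorem 10]{BY}.
We recover this by letting a set play the role of the point $x$.

\begin{prop}
For all non-empty $A \subset S \subset G$,
$$ h_S(A) \leq \frac{\pi(A)}{1-\lambda} \cdot
\sr{ \frac{2}{\pi(S)} + \log \frac{e}{\pi(A)} } . $$
In particular, if $\pi(A) \leq \eps \pi(S)$ and $\eps \leq 1$, then
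$h_S(A) \leq \frac{\eps}{1-\lambda} \sr{ 3 + \log \frac1\eps }$.
\end{prop}

\begin{proof}
As before, we may assume that $B = S \setminus A$ has $\pi(B) > \pi(S)/2$.
Run the proof of Lemma \ref{lem: level} with
$f(y) = \PP_y [ X_{T_S} \in A ]$.
The only change is the last step of \eqref{eqn: upper}, which becomes
$$ \cE(g,f) = a \sum_{x \in A} \pi(x) \big( 1 - Pf(x) \big) \leq a \pi(A) . $$
So the lemma holds with $\pi(A)$ in place of $p \, \pi(x)$.

Now list the states in non-increasing order of $f$, starting with those of
$A$.
Every $L_y$ contains $A$, so the states of $A$ contribute at most $1$ to
$\sum_y \pi(y)/\pi(L_y)$.
The other states contribute at most $\int_{\pi(A)}^1 ds/s$, as in
\eqref{eqn: harmonic sum}.
Averaging over $y$ proves the first assertion.
The second follows because $\pi(A) \leq \eps$ and $s \log (e/s)$ is
increasing on $(0,1]$.
\end{proof}

\end{document}
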